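# Local Superconformal Symmetry of Multi-Black Hole Moduli Spaces in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $\mathcal N=4$ mechanics of $N$ extremal Reissner–Nordström black holes is extended by one supermultiplet per throat, which makes the short-distance cutoff in the moduli potential dynamical. The bosonic part of the extended action, auxiliary fields included, is shown to equal the Einstein–Maxwell kinetic energy. It is positive and defines a complete metric for all $N$ and all masses. In the near-horizon limit, the $D(2,1;0)$ symmetry found by Maloney, Spradlin and Strominger is enlarged to the infinite-dimensional small $\mathcal N=4$ superconformal algebra, together with its outer $SU(2)$. The only null directions of the near-horizon kinetic term are gauge directions. The leading symmetry breaking gives the collective mode an $\mathcal N=4$ super-Schwarzian action whose coefficient is the cube of the total mass.

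## 1. Introduction

Slowly moving extremal black holes are usually described by the Ferrell–Eardley metric [1,2]. Maloney, Spradlin and Strominger [3] gave it an $\mathcal N=4$ extension, with three bosons, four fermions and one auxiliary field per black hole, and found a $D(2,1;0)$ symmetry at small separations. The construction was extended to theories with vector multiplets in [4]. The same algebra governs scaling quiver mechanics and its index [5,6].

Three features of this picture need explanation. The auxiliary fields of [3] change the metric, but no gravitational origin was given for the change. Andrade, Kelly and Marolf [7] found that the metric depends on how the throats are cut off. Finally, the near-horizon model has a finite-dimensional symmetry and nontrivial motion, whereas an $AdS_2$ throat has no finite-energy excitations [8] and has a reparametrization symmetry broken by a Schwarzian action [9,10].

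In this paper we account for all three by treating the radius and orientation of each cutoff sphere as dynamical variables. They form a multiplet $g_A$ with four bosons and four fermions. The action is the superspace integral of $-\frac1{32\pi}\int d^3x\,\psi^4$, with the integral cut off at distance $|g_A|^2$ from black hole $A$. We derive its bosonic part from Einstein–Maxwell theory for every $N$, and identify the auxiliary fields with combinations of the horizon potentials. The model of [3] results from holding the $g_A$ fixed. A Dirichlet principle shows that the kinetic energy is positive and the metric complete, both for the new model and for those of [1,3].

Our main result concerns the near-horizon limit. There the action is invariant under transformations containing four arbitrary bosonic and four arbitrary fermionic functions of time. The $D(2,1;0)$ of [3] is the global part of this symmetry. The first correction to the limit gives the collective mode the super-Schwarzian action of the merged black hole.

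The analysis is classical and uses the moduli approximation. That is, the effective Lagrangian is defined as the part of the ADM Lagrangian quadratic in velocities, with the shift and scalar potential eliminated. We do not prove that its trajectories approximate nonlinear solutions. As in [3], the fermionic terms are obtained from supersymmetry.

Section 2 derives the kinetic energy and its positivity, and section 3 gives the supersymmetric action. Section 4 describes local superconformal transformations, which section 5 applies to the near-horizon theory. The closest earlier work is [3] and [7]; the latter already uses a cutoff radius that moves, although it is tied to the positions. The positivity argument is modelled on [11,12]. The multiplets and the superconformal algebra are standard [13–16], and super-Virasoro invariance of certain other mechanical actions is discussed in [17].

## 2. The Moduli Space with Dynamical Throats

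We set Newton's constant to one and regard vectors as imaginary quaternions, with $e_0=1$ and $e_ie_j=-\delta_{ij}+\epsilon_{ijk}e_k$. Juxtaposition is the quaternion product, $\langle a,b\rangle={\rm Re}(\bar ab)$, and $\mathsf D=e_i\partial_i$.

### 2.1. The Moduli Potential

The static solutions are determined by

$$\psi=c+\sum_A\psi_A,\qquad \psi_A=\frac{m_A}{r_A},\qquad r_A=|x-x_A|. \tag{2.1}$$

Physically $c=1$, and the near-horizon limit is $c=0$. We write $r_{AB}=|x_A-x_B|$, $M=\sum_A m_A$ and

$$U_A=c+\sum_{B\ne A}\frac{m_B}{r_{AB}} .$$

For a function $L$ of the positions and for quaternions $q_A$, define

$$\mathcal H[L](q)=\sum_{A,B}\langle e_iq_A,e_jq_B\rangle\,\partial_{Ai}\partial_{Bj}L,\qquad q_A=\dot x_A-b_A . \tag{2.2}$$

Expanding the products gives $g\,\dot x\dot x+2f\,\dot xb+h\,bb$, with the couplings $g,f,h$ of section 3.2 of [3]. The real numbers $b_A$ are the auxiliary fields.

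The black hole potential $-\frac1{16\pi}\int\psi^4$ needs a regulator. Let $\psi^\epsilon$ be $\psi$ with each $r_A$ replaced by $\max(r_A,\epsilon)$, and set

$$L^\epsilon=\frac{c^3}{6}\sum_Am_A|x_A|^2-\frac1{16\pi}\int d^3x\,\big[(\psi^\epsilon)^4-c^4-4c^3(\psi^\epsilon-c)\big]+{\rm const}. \tag{2.3}$$

The first term stands for the part of $\psi^4$ linear in $\psi-c$. The constant removes position-independent divergences; at $c=0$ it is $\sum_A m_A^4/3\epsilon$.

Near $x_A$, expand the integrand in powers of $\psi_A^\epsilon$, using coordinates centered at $x_A$. The quartic term is independent of the positions, and powers below the third are integrable. By the mean value property, the cubic term has the divergence $m_A^3U_A\ln\epsilon$. Therefore

$$L(x,\lambda)=\lim_{\epsilon\to0}\Big[L^\epsilon(x)+\sum_Am_A^3U_A\ln\frac{\lambda_A}{\epsilon}\Big] \tag{2.4}$$

exists, and all its derivatives converge. It is the potential with throat $A$ cut off at radius $\lambda_A$.

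Write $L=\sum_{k=0}^3c^kL^{(k)}$. By construction, $L^{(0)}$ is invariant under translations and rotations, and is homogeneous of degree $-1$ in $(x,\lambda)$. Up to constants, the other terms are

$$\begin{aligned}
L^{(1)}&={\sum_{A,B,C}}'m_Am_Bm_C\ln(r_{AB}+r_{BC}+r_{CA})+\sum_Am_A^3\ln\lambda_A,\\
L^{(2)}&=\frac34\sum_{A\ne B}m_Am_Br_{AB},\qquad L^{(3)}=\frac16\sum_Am_A|x_A|^2 .
\end{aligned}\tag{2.5}$$

The prime omits $A=B=C$. We have used the standard finite parts $-2\pi r_{12}$ of $\int d^3x/r_1r_2$ and $-4\pi\ln(r_{12}+r_{23}+r_{31})$ of $\int d^3x/r_1r_2r_3$ [18].

Since $1/r$ is harmonic, $\mathcal H[U_A]=0$. Hence $Q_0(q)\equiv\mathcal H[L](q)$ does not depend on the $\lambda_A$. The bosonic Lagrangian of [3] is $\frac12Q_0$, and that of [1] is its restriction to $b=0$.

### 2.2. The Kinetic Energy

In this subsection $c>0$. It is convenient to use the duality frame in which the charges are magnetic. To first order in velocities,

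$$\begin{aligned}
ds^2&=-\psi^{-2}dt^2+\psi^2(dx-Vdt)^2,\\
F&=\tfrac12\epsilon_{ijk}\partial_k\psi\,dx^i\wedge dx^j-dt\wedge\Big(\nabla A_0+\sum_A\nabla\psi_A\times\dot x_A\Big)\cdot dx .
\end{aligned}\tag{2.6}$$

The second line solves $dF=0$ for any $A_0$. The potential energy is stationary on the static solutions, so second-order corrections to the fields do not enter. The kinetic part of the ADM Lagrangian for $\frac1{16\pi}\int\sqrt{-g}\,(R-F^2)$ is

$$\mathcal L_{\rm kin}=\frac1{16\pi}\int d^3x\,\Big[\psi^4s_{ij}s_{ij}-\frac23\psi^2k^2+2\psi^2|E|^2\Big], \tag{2.7}$$

where

$$\begin{gathered}
s_{ij}=\partial_{(i}V_{j)}-\tfrac13\delta_{ij}\nabla\!\cdot\! V,\qquad k=3(\dot\psi+V\!\cdot\!\nabla\psi)+\psi\nabla\!\cdot\! V,\\
E=\nabla A_0+\sum_A\nabla\psi_A\times(\dot x_A-V).
\end{gathered}$$

We must now impose conditions in the throats. Let the cutoff sphere around $x_A$ expand at the rate $\sigma_A=\dot\lambda_A/\lambda_A$ and rotate with angular velocity $\Omega_A$. We require the normal observers to move with it, and take the sphere to be small at fixed $\sigma_A$ and $\Omega_A$. With $y=x-x_A=r_An$, the conditions are

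$$V=\dot x_A+\sigma_Ay+\Omega_A\times y+O(r_A^2),\qquad A_0=\Phi_A-m_A\Omega_A\!\cdot\! n+O(r_A). \tag{2.8}$$

The term $-m_A\Omega_A\cdot n$ is the gauge transformation that accompanies the rotation of a monopole. The constant $\Phi_A$ is the horizon potential. At infinity $V$ and $A_0$ are $O(1/|x|)$. Here and below, order estimates may be differentiated once.

Define $b_A$ by

$$\Phi_A=U_Ab_A-\sum_{B\ne A}\frac{m_Bb_B}{r_{AB}} . \tag{2.9}$$

This relation is invertible, because

$$\sum_Am_Ab_A\Phi_A=c\sum_Am_Ab_A^2+\sum_{A<B}\frac{m_Am_B}{r_{AB}}(b_A-b_B)^2 . \tag{2.10}$$

Combine the two unknowns into a quaternion $\phi=\nu+V$, where $A_0=-\sum_Ab_A\psi_A-\psi\nu$. Then (2.8) is equivalent to

$$\phi=T_A+O(r_A^2),\qquad T_A=q_A+(x-x_A)\eta_A,\qquad \eta_A=\sigma_A-\Omega_A . \tag{2.11}$$

We call $\phi$ *admissible* if it is smooth away from the $x_A$, obeys (2.11), and is $O(1/|x|)$ at infinity. When $c=0$ we allow it to be $O(|x|)$ instead.

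We will show that eliminating $V$ and $A_0$ from (2.7) leaves $\frac12Q$, where

$$\boxed{\,Q(q,\eta)=Q_0(q)+\sum_Am_A^3\Big(U_A|\eta_A|^2+2\langle Y_A,\eta_A\rangle\Big)\,} \tag{2.12}$$

and

$$Y_A=\sum_{B\ne A}\nabla\psi_B(x_A)\,(q_B-q_A).$$

Introduce the twistor operator $P_i=\partial_i+\frac13e_i\mathsf D$. It obeys $|P\phi|^2=|\partial\phi|^2-\frac13|\mathsf D\phi|^2$, and on a connected region its kernel consists of the functions $a+x\eta$ with constant quaternions $a,\eta$. Set

$$I[\phi]=\psi^4|P\phi|^2-\frac23\psi^{-2}\big|\mathsf D(\psi^3\phi)-3\psi^2W\big|^2,\qquad W=\sum_A\nabla\psi_A\,q_A . \tag{2.13}$$

In appendix A we prove that, for $c\ge0$ and **every** admissible $\phi$,

$$\frac1{8\pi}\int d^3x\,I[\phi]=Q(q,\eta). \tag{2.14}$$

Let $w=\nabla\times V-2\nabla\nu$. Separating real and imaginary parts gives

$$|P\phi|^2=s_{ij}s_{ij}+\tfrac16|w|^2,\qquad \mathsf D(\psi^3\phi)-3\psi^2W=\psi^2(-k+\psi w-3E).$$

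The integrand of (2.7) therefore exceeds $I[\phi]$ by

$$\psi^2\Big(2|E|^2-\tfrac16\psi^2|w|^2+\tfrac23|\psi w-3E|^2\Big)=\tfrac12\psi^2|\psi w-4E|^2,$$

so that

$$\mathcal L_{\rm kin}=\frac12Q+\frac1{32\pi}\int d^3x\,\psi^2|\psi w-4E|^2 . \tag{2.15}$$

In appendix B we prove that the last term has infimum zero. The stationary value of a nonnegative quadratic functional is its infimum, so the effective Lagrangian is $\frac12Q$.

Equation (2.9) supplies the meaning of the auxiliary fields. The variable conjugate to $\Phi_A$ is the electric flux into throat $A$. Thus the $b_A$ equations say that no black hole carries charge of the dual type.

For one black hole,

$$Q=c^3m|q|^2+cm^3|\eta|^2 . \tag{2.16}$$

At $c=1$ the throat energy is $\frac12m^3(\sigma^2+\Omega^2)$. With $J=m^3\Omega$ and $|\sigma|=2\pi T_H$, this is the familiar mass excess $2\pi^2m^3T_H^2+J^2/2m^3$ of a near-extremal Kerr–Newman black hole.

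In general, the throat momenta are

$$p_A=m_A^3(U_A\eta_A+Y_A).$$

We will see in section 3.2 that $|p_A|$ is conserved. Black holes with unexcited throats have $p_A=0$, and move on geodesics of

$$G(\dot x)=\min_{b,\eta}Q=\min_b\Big[Q_0(q)-\sum_A\frac{m_A^3}{U_A}|Y_A|^2\Big]. \tag{2.17}$$

The metrics of [1,3] correspond instead to $\eta_A=0$. Then $p_A=m_A^3Y_A$, whose magnitude generally changes as the black holes move. Since ${\rm Re}\,Y_A=\dot U_A$, the real part of $p_A=0$ says that $\lambda_AU_A$ is constant. This is the fixed-area condition used in [7].

### 2.3. Positivity and Completeness

The freedom to choose $\phi$ in (2.14) lets us remove the negative term in (2.13).

Take a compactly supported $\phi_0$ equal to $T_A$ near each $x_A$, and let $j=3\psi^2W-\mathsf D(\psi^3\phi_0)$. By (A.1), $j=O(r_A^{-2})$. At infinity $j$ is $O(|x|^{-2})$ for $c>0$ and $O(|x|^{-4})$ for $c=0$. The convolution

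$$\phi_1(x)=-\frac1{4\pi}\int d^3x'\,\frac{x-x'}{|x-x'|^3}\,j(x')$$

solves $\mathsf D\phi_1=j$. It is $O(1/r_A)$ near $x_A$, and is $O(|x|^{-1})$ or $O(|x|^{-2})$ at infinity in the two cases. The derivative bounds follow from interior elliptic estimates.

Thus $\phi_0+\psi^{-3}\phi_1$ is admissible and makes the negative term vanish. Any other admissible $\phi$ obeys $\psi^4|P\phi|^2\ge I[\phi]$. We obtain the Dirichlet principle

$$\boxed{\,Q(q,\eta)=\min_{\phi\ {\rm admissible}}\ \frac1{8\pi}\int d^3x\,\psi^4|P\phi|^2\,} \tag{2.18}$$

It follows that $Q\geq0$, with equality exactly when some $\phi=a+x\eta$ is admissible. For $c>0$ the falloff forces $\phi=0$, so $Q$ is positive definite. For $c=0$ the null space is exactly

$$q_A=a+x_A\eta,\qquad \eta_A=\eta . \tag{2.19}$$

It also follows that adding black holes can only increase $Q$. The infimum in (2.18) is unchanged if we require $\phi=T_A$ near each $x_A$, by the cutoff argument of appendix A. Such a $\phi$ is smooth everywhere, so it is admissible for any subset $\mathcal S$ of the black holes. Deleting the others decreases $\psi$. Hence

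$$Q\ \ge\ Q_{\mathcal S}, \tag{2.20}$$

where $Q_{\mathcal S}$ is the form for the subset alone.

For two black holes at separation $r$, homogeneity and (2.4) give

$$L^{(0)}=-\frac1r\Big[m_1^3m_2\ln\frac r{\lambda_1}+m_2^3m_1\ln\frac r{\lambda_2}+{\rm const}\Big].$$

Using (2.5) and (2.17), the relative metric is $\gamma(r)|\dot x_1-\dot x_2|^2$, with

$$\gamma=m_1m_2\Big[\frac{c^3}M+\frac{3c^2}r+\frac{3cM}{r^2}+\frac c{r^2}\Big(\frac{m_1^2}{cr+m_2}+\frac{m_2^2}{cr+m_1}\Big)\Big]. \tag{2.21}$$

This first differs from [1] at order $r^{-4}$, beyond the third post-Minkowskian order of [19].

For any $N$, (2.20) applied to single black holes and to pairs now gives

$$G\ge c^3m_A|\dot x_A|^2,\qquad G\ge3c\,m_Am_B(m_A+m_B)\frac{|\dot x_A-\dot x_B|^2}{r_{AB}^2}. \tag{2.22}$$

For $c>0$, all the $|x_A|$ and $|\ln r_{AB}|$ therefore stay bounded along a curve of finite length. So $G$ is complete. The metrics of [3] and [1] are $\min_bQ(q,0)$ and $Q(\dot x,0)$. Both are at least as large as $G$, so they too are positive and complete for all $N$ and all masses.

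## 3. $\mathcal N=4$ Supersymmetry and the Throat Multiplet

We now show that $\frac12Q$ is the bosonic part of an off-shell $\mathcal N=4$ action.

### 3.1. The Multiplets

The superspace derivatives obey $\{\mathcal D_r,\mathcal D_s\}=-2i\delta_{rs}\partial_t$ for $r,s=0,\dots,3$. The number $i$ commutes with the $e_r$, and a bar acts only on the $e_r$.

In quaternionic form, the position multiplet of [3] is an imaginary superfield $X$ satisfying

$$\mathcal D_rX={\rm Im}(\Lambda e_r). \tag{3.1}$$

Here $\Lambda=\mathcal D_0X+\Psi$, with $\Psi$ the fermionic superfield of [3]. The lowest component of $i\mathcal D_0\Lambda$ is $q=\dot x-b$. For any collection of such multiplets, it is shown in [3] that

$$S=\frac12\int dt\,d^4\theta\,L \tag{3.2}$$

has the bosonic Lagrangian $\frac12\mathcal H[L]$.

To each throat we assign a nonvanishing quaternionic superfield $g$ satisfying

$$\mathcal D_rg=\chi e_r . \tag{3.3}$$

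This is the $(4,4,0)$ multiplet. For a constant imaginary quaternion $\hat z$, the composite $Z=\bar g\hat zg$ obeys

$$\mathcal D_rZ=2\,{\rm Im}(\bar g\hat z\chi e_r),$$

so it is a multiplet of type (3.1), as is well known [14]. Up to fermions, its velocity is

$$q_Z=2\bar g\hat z\dot g=Z\eta,\qquad \eta=2g^{-1}\dot g . \tag{3.4}$$

Writing $\eta=\sigma-\Omega$ gives $\dot Z=\sigma Z+\Omega\times Z$. Thus, for $|\hat z|=1$, $Z$ is a marked point on the cutoff sphere, whose radius is $\lambda=|Z|=|g|^2$.

### 3.2. The Action

We take

$$\boxed{\,S=\frac12\int dt\,d^4\theta\;L\big(X_A,|g_A|^2\big)\,} \tag{3.5}$$

with $L$ given by (2.4). Supersymmetry is manifest.

To find the bosonic part, apply (2.2) to the $2N$ multiplets $X_A,Z_A$. Two position derivatives give $Q_0$. The dependence on $Z_A$ is $m_A^3U_A\ln|Z_A|$, and $\nabla^2\ln|Z|=|Z|^{-2}$, so two $Z_A$ derivatives give $m_A^3U_A|\eta_A|^2$. For the mixed terms we use

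$$\sum_B(\nabla_BU_A)\,q_B=-Y_A,\qquad (\nabla\ln|Z_A|)\,q_{Z_A}=-\eta_A .$$

They give $2m_A^3\langle Y_A,\eta_A\rangle$. The sum is (2.12), as required.

The action is also invariant under $g_A\to h_Ag_A$ for constant nonzero quaternions $h_A$. This preserves (3.3) and shifts $L$ by multiples of the $U_A$. Those shifts are total derivatives, since $\int dt\,d^4\theta\,|X|^{-1}=0$ for any multiplet (3.1) [13]. The bosonic parts of the conserved charges are proportional to $g_Ap_Ag_A^{-1}$. The charges commute with supersymmetry, so the sector in which they vanish is supersymmetric. Its bosonic metric is (2.17).

Setting the $g_A$ to constants in (3.5) gives the action of [3].

## 4. Local Superconformal Symmetry

In this section we find when an action built from the multiplets (3.1) and (3.3) is invariant under super-reparametrizations.

### 4.1. Transformations

Let $\mathcal E$ be a real even superfield satisfying

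$$\mathcal D_s\big(ie_r\mathcal D_r\mathcal E\big)=e_s\Xi \tag{4.1}$$

for some quaternionic superfield $\Xi$. The real part of the $s=0$ equation gives ${\rm Re}\,\Xi=\dot{\mathcal E}$.

The independent components of $\mathcal E$ are the lowest components of $\mathcal E$, $\mathcal D_r\mathcal E$ and ${\rm Im}\,\Xi$. They are arbitrary functions of time, describing a reparametrization $\xi(t)$, four local supersymmetries and a local $SU(2)$ rotation. The vector fields

$$\mathcal V=\mathcal E\partial_t+\frac i2(\mathcal D_r\mathcal E)\mathcal D_r \tag{4.2}$$

generate the centerless small $\mathcal N=4$ superconformal algebra [15,16].

We need two identities:

$$[\mathcal D_s,\mathcal V]=\tfrac12\langle e_s\Xi,e_r\rangle\mathcal D_r,\qquad \mathcal D_s\bar\Xi=(\mathcal D_0\bar\Xi)e_s . \tag{4.3}$$

The first follows by direct computation from (4.1). For the second, apply $\{\mathcal D_0,\mathcal D_j\}=0$ to $ie_r\mathcal D_r\mathcal E$. This gives $\mathcal D_j\Xi=-e_j\mathcal D_0\Xi$, which we then conjugate.

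Define

$$\delta g=\mathcal Vg+\tfrac12g\bar\Xi,\qquad \delta X=\mathcal VX+\tfrac12(\Xi X+X\bar\Xi). \tag{4.4}$$

Using (4.3) we find $\mathcal D_s\delta g=\delta\chi\,e_s$ and $\mathcal D_s\delta X={\rm Im}(\delta\Lambda\,e_s)$, where

$$\begin{aligned}
\delta\chi&=\mathcal V\chi+\dot{\mathcal E}\chi+\tfrac12g\,\mathcal D_0\bar\Xi,\\
\delta\Lambda&=\mathcal V\Lambda+\dot{\mathcal E}\Lambda+\tfrac12\Xi\Lambda+X\mathcal D_0\bar\Xi .
\end{aligned}$$

Both constraints are therefore preserved.

Closure is automatic. If $u$ is a scalar superfield with $\delta u=\mathcal Vu$, then (4.3) shows that $e_r\mathcal D_ru$ transforms exactly like $g$. In turn, $X$ transforms like $\bar g\hat zg$.

There is also an outer $SU(2)$. It rotates the $\mathcal D_r$ by left multiplication of the $e_r$, and acts only on the fermionic components of the multiplets.

### 4.2. Invariant Actions

Under (4.4), every $X_A$ is rescaled by $\dot{\mathcal E}$ and rotated by ${\rm Im}\,\Xi$, and every $\lambda_A$ is rescaled by $\dot{\mathcal E}$. For a rotationally invariant potential,

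$$\delta L=\mathcal VL+\dot{\mathcal E}\,(x\cdot\partial_x+\lambda\cdot\partial_\lambda)L .$$

Since $\mathcal D_r\mathcal D_r=-4i\partial_t$, integration by parts gives

$$\int dt\,d^4\theta\;\mathcal VL=\int dt\,d^4\theta\,(-\dot{\mathcal E}+2\dot{\mathcal E})L .$$

Hence

$$\delta S=\frac12\int dt\,d^4\theta\;\dot{\mathcal E}\,\big(1+x\cdot\partial_x+\lambda\cdot\partial_\lambda\big)L . \tag{4.5}$$

Any rotationally invariant potential that is homogeneous of degree $-1$ thus defines an action with the full local symmetry.

## 5. Symmetry of the Near-Horizon Theory

### 5.1. Enhancement of $D(2,1;0)$

When the separations and cutoff radii are scaled to zero together, $L^{(0)}$ dominates. It is rotationally invariant and homogeneous of degree $-1$. By (4.5), **the near-horizon action is invariant under the entire small $\mathcal N=4$ superconformal algebra, for all $N$ and all masses.** The global subalgebra $psu(1,1|2)$, together with the outer $SU(2)$, is $D(2,1;0)$.

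The throat multiplets are essential for this enhancement. If the $\lambda_A$ are held fixed, (2.4) gives

$$(1+x\cdot\partial_x)L^{(0)}=-\tfrac12K,\qquad K=2\sum_{A\ne B}\frac{m_A^3m_B}{r_{AB}} . \tag{5.1}$$

This is the inhomogeneity found in [3], where $K$ is the special conformal generator. It leaves the variation $-\frac14\int dt\,d^4\theta\,\dot{\mathcal E}K$, which does not vanish for general $\mathcal E$. The transformation of the $g_A$ cancels it exactly.

The near-horizon action is also invariant under adding one arbitrary multiplet (3.1) to all the $X_A$. This shifts every $q_A$ by the same quaternion $a$. Under (4.4), the inhomogeneous terms in $(\delta q_A,\delta\eta_A)$ are $(x_A\eta,\eta)$ with $\eta=\partial_t\bar\Xi$. Together these are precisely the null directions (2.19). The kinetic term therefore has no degeneracy beyond that required by the gauge symmetries.

We can now find all bosonic solutions at $c=0$. Consider the variation

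$$\delta x_A=\xi x_A,\qquad\delta b_A=\xi b_A,\qquad\delta g_A=\tfrac12\xi g_A,$$

with arbitrary $\xi(t)$. The terms in $\dot\xi$ are null, and homogeneity gives $\delta Q=-\xi Q$. The equations of motion thus imply $Q=0$. By (2.19), every solution is a static configuration subjected to a time-dependent translation, rotation and rescaling. This agrees with the absence of excitations in $AdS_2$ [8].

The symmetry extends to the potentials of [4]. There $\psi^4$ is replaced by a function $\mathcal I(H)$, homogeneous of degree four in harmonic functions $H=H_\infty+\sum_A\Gamma_A/r_A$. Assume that $\mathcal I$ is smooth on an open cone containing the $\Gamma_A$ and the values of $H$. The argument for (2.4) then applies with

$$m_A^3U_A\ \longrightarrow\ \frac14\,\partial\mathcal I(\Gamma_A)\cdot\Big(H_\infty+\sum_{B\ne A}\frac{\Gamma_B}{r_{AB}}\Big).$$

At $H_\infty=0$ the resulting potential again has degree $-1$, so its action is locally superconformal. We have not repeated the gravitational derivation or the positivity proof for those theories.

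### 5.2. The Super-Schwarzian

For $c>0$, equations (2.5) and (4.5) give the exact breaking

$$\delta S=\frac12\int dt\,d^4\theta\;\dot{\mathcal E}\,\big(cL^{(1)}+2c^2L^{(2)}+3c^3L^{(3)}\big). \tag{5.2}$$

We have dropped a total derivative proportional to $cM^3\dot{\mathcal E}$.

The former gauge modes now acquire an action. To compute it, take

$$X_A=X+\bar g\,\hat x_Ag,\qquad g_A=\hat g_Ag, \tag{5.3}$$

where $\hat x_A$ and $\hat g_A$ are constant and $\sum_Am_A\hat x_A=0$. By section 3.1 these fields satisfy the constraints. They include the image of a static configuration under any super-reparametrization, in which case $\lambda=|g|^2$ is its conformal factor.

The coefficients of the logarithms in $L^{(1)}$ sum to $M^3$. Hence, up to an additive constant,

$$L=\frac{\rm const}{\lambda}+cM^3\ln\lambda+\frac{c^3M}6|X|^2+O(\lambda).$$

The first term integrates to zero. The next two are exactly the potential of a single black hole of mass $M$. In particular, the collective throat mode has the action

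$$\boxed{\,S_{\rm coll}=\frac{cM^3}2\int dt\,d^4\theta\,\ln|g|^2\,} \tag{5.4}$$

This is the superspace form of the $\mathcal N=4$ super-Schwarzian action [16]. With $\lambda=\dot\tau$, its bosonic Lagrangian is

$$\frac{cM^3}2\Big[\Big(\frac{\ddot\tau}{\dot\tau}\Big)^2+\Omega^2\Big]=-cM^3\{\tau,t\}+\frac{cM^3}2\Omega^2+\text{total derivative}. \tag{5.5}$$

At $c=1$ the coefficient is the one obtained from the throat of a single black hole of charge $M$ [10]. Here it arises from the individual throats together with the two- and three-body forces, and is independent of the shape of the cluster. As a check, (2.21) behaves as $cM^3/r^2$ at small $r$.

### 5.3. Mergers

The same property holds when only some of the black holes collide. Let a subset $\mathcal S$ approach a point $x_*$, with data taken from a single function $T=q_*+(x-x_*)\eta_*$. That is, $q_A=T(x_A)$ and $\eta_A=\eta_*$ for $A\in\mathcal S$.

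In (2.14), choose a fixed $\phi$ that equals $T$ on a ball around $x_*$. Let $u=\psi-\sum_{A\in\mathcal S}\psi_A$. By (A.1), inside that ball

$$I[\phi]=-6\psi^2\Big|\nabla u\,T-u\eta_*-\sum_{B\notin\mathcal S}\nabla\psi_B\,q_B\Big|^2 .$$

The last factor is bounded, and $\psi$ converges in $L^2$ of the ball as the cluster shrinks. Outside the ball, dominated convergence applies. Therefore $Q$ tends to the form (2.12) in which the cluster is replaced by one black hole of mass $\sum_{A\in\mathcal S}m_A$, with data $(q_*,\eta_*)$.

The family of kinetic terms is thus closed under mergers. The throat variables of the merged black hole are the overall scale and orientation of its constituents.

## Appendix A. Evaluation of the Kinetic Form

Here we prove (2.14).

**Convergence.** Let $\phi=T$ be of the form $a+x\eta$ near a set $\mathcal S$ of black holes, with $q_A=T(x_A)$ for $A\in\mathcal S$. Put $u=\psi-\sum_{A\in\mathcal S}\psi_A$. From $\mathsf DT=-3\eta$ and the quaternion identity $\nabla\psi_A\,(x-x_A)=\psi_A$, we get

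$$\mathsf D(\psi^3T)-3\psi^2W=3\psi^2\Big(\nabla u\,T-u\eta-\sum_{B\notin\mathcal S}\nabla\psi_B\,q_B\Big). \tag{A.1}$$

For $\mathcal S=\{A\}$ this is $O(r_A^{-2})$. An $O(r_A^2)$ remainder in $\phi$ contributes at the same order and gives $P\phi=O(r_A)$. So $I=O(r_A^{-2})$ for every admissible $\phi$. At infinity $I=O(|x|^{-4})$, and the integral converges absolutely.

Cutting off the remainder at radius $\epsilon$ changes both $\int I$ and $\int\psi^4|P\phi|^2$ by $O(\epsilon)$. We may therefore assume that $\phi=T_A$ near each $x_A$.

**A divergence identity.** Let $\kappa_i=\langle\phi,\partial_i\phi\rangle-\langle e_i\phi,\mathsf D\phi\rangle$. Since $\mathsf D^2=-\nabla^2$, we have $\partial_i\kappa_i=|\partial\phi|^2-|\mathsf D\phi|^2$. Away from the black holes, $\nabla^2\psi=0$ and $\mathsf DW=0$. Consequently

$$\begin{aligned}
\partial_i\big(\psi^4\kappa_i-2\psi^3|\phi|^2\partial_i\psi\big)&=\psi^4\big(|\partial\phi|^2-|\mathsf D\phi|^2\big)-4\psi^3\langle\nabla\psi\,\phi,\mathsf D\phi\rangle-6\psi^2|\nabla\psi|^2|\phi|^2\\
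&=\psi^4|P\phi|^2-\tfrac23\psi^{-2}|\mathsf D(\psi^3\phi)|^2,\\
\partial_i\big(\psi^3\langle W,e_i\phi\rangle\big)&=\langle W,\mathsf D(\psi^3\phi)\rangle .
\end{aligned}$$

Combining these,

$$I=-6\psi^2|W|^2+\partial_iJ_i,\qquad J_i=\psi^4\kappa_i-2\psi^3|\phi|^2\partial_i\psi+4\psi^3\langle W,e_i\phi\rangle . \tag{A.2}$$

For admissible $\phi$, $J=O(|x|^{-3})$ at infinity. Thus

$$\tilde Q\equiv\frac1{8\pi}\int I=\lim_{\epsilon\to0}\Big[-\frac3{4\pi}\int_{{\rm all}\ r_A>\epsilon}\psi^2|W|^2-\frac1{8\pi}\sum_A\oint_{r_A=\epsilon}J\cdot n\Big], \tag{A.3}$$

which depends only on $(q,\eta)$. It remains to show that $\tilde Q=Q$.

**Dependence on $\eta$.** The density $I$ is unchanged if a constant $a$ is added to $\phi$ and to all the $q_B$. The dependence of (A.3) on $\eta_A$ can be found by changing $\phi$ only near $x_A$, so we may use this shift to set $q_A=0$. Then $W$ is regular at $x_A$, with value $Y_A$. Also $\phi=y\eta_A$ and $\kappa_i=-2y_i|\eta_A|^2$. Writing $r=r_A$, we find

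$$J\cdot n=-2r\psi^3(\psi+r\partial_r\psi)|\eta_A|^2-4r\psi^3\langle W,\eta_A\rangle .$$

As $r\to0$, $r\psi\to m_A$ and $\psi+r\partial_r\psi\to U_A$. The surface term in (A.3) is therefore $m_A^3(U_A|\eta_A|^2+2\langle Y_A,\eta_A\rangle)$, as in (2.12).

**Terms mixing $q_A$ and $q_B$.** Now set $\eta=0$ and take $A\ne B$. The only mixed surface term at $x_A$ is proportional to $\oint\psi^3\langle\nabla\psi_B\,q_B,nq_A\rangle$. On that sphere $\psi^3$ is a constant plus $O(1/\epsilon)$. The constant does not contribute, since $\oint n\nabla\psi_B$ is the integral of $\mathsf D^2\psi_B=0$ over the ball. The rest is $O(\epsilon)$. The mixed term of $\tilde Q$ for the ordered pair $(A,B)$ is thus

$$-\frac3{4\pi}\lim_{\epsilon\to0}\int_{{\rm all}\ r_C>\epsilon}\psi^2\,\langle\nabla\psi_A\,q_A,\nabla\psi_B\,q_B\rangle .$$

Differentiating (2.3) gives the same integrand with $\psi^\epsilon$ in place of $\psi$, integrated over all space. It vanishes inside the balls $A$ and $B$, and the other balls contribute $O(\epsilon)$. So the mixed terms of $\tilde Q$ and $Q_0$ agree.

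**Diagonal terms.** In both forms these are real multiples of $|q_A|^2$. They are fixed by the mixed terms once we know the response to a common shift of the $q_A$. Apart from $c^3L^{(3)}$, the potential is translation invariant, so

$$Q_0(q+a)-Q_0(q)=c^3\Big(M|a|^2+2\sum_Am_A\langle q_A,a\rangle\Big). \tag{A.4}$$

For $\tilde Q$, take $\phi$ of compact support and add $a$ to $\phi$ and to the $q_A$. The density $I$ is unchanged, but (A.2) now has the flux

$$\frac1{8\pi}\oint_\infty J\cdot n=-c^3\Big(M|a|^2+2\sum_Am_A\langle q_A,a\rangle\Big).$$

Hence $\tilde Q(q,0)$ also obeys (A.4). This completes the proof of (2.14).

## Appendix B. Elimination of the Shift and Scalar Potential

Here we show that, for $c>0$, the last term of (2.15) has infimum zero.

Let $R=\psi w-4E$, regarded as an element of the Hilbert space with norm squared $\int\psi^2|R|^2$. A smooth variation of $\phi$, compactly supported away from the $x_A$, preserves admissibility. It changes $R$ by

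$$\delta R=\psi^{-3}\nabla\times(\psi^4\delta V)+2\psi^{-1}\nabla(\psi^2\delta\nu).$$

It suffices to prove that these variations are dense.

Suppose that $R'$ is orthogonal to all of them. Varying $V$ shows that $R'/\psi$ is curl-free. The punctured space is simply connected, so $R'=\psi\nabla z$ for some function $z$. Varying $\nu$ gives $\nabla\cdot(\psi^2\nabla z)=0$, which says that $\psi z$ is harmonic. Finiteness of the norm means

$$\int\psi^4|\nabla z|^2<\infty . \tag{B.1}$$

Since $\psi\ge c$, we have $\nabla z\in L^2(\mathbb R^3)$. After subtracting a constant from $z$, the Sobolev and Hardy inequalities give $z\in L^6$ and $z/r_A\in L^2$. The harmonic function $\psi z$ thus decays at infinity. It is also square integrable near each $x_A$, so its singularities are at most simple poles. Therefore $\psi z=\sum_Az_A\psi_A$ for constants $z_A$, and near $x_A$

$$z=z_A-\frac{r_A}{m_A}\Big(U_Az_A-\sum_{B\ne A}\frac{m_Bz_B}{r_{AB}}\Big)+O(r_A^2).$$

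Because $\psi^4\sim r_A^{-4}$, (B.1) requires each bracket to vanish. By (2.10), all the $z_A$ are then zero. Hence $R'=0$, and the variations are dense.
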